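\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\So}{\mathcal S_g^-}
\newcommand{\cSo}{\overline{\mathcal S}{}_g^-}
\newcommand{\cM}{\overline{\mathcal M}_g}
\newcommand{\Cau}{\mathrm{Cau}}
\newcommand{\W}{\mathrm W}
\newcommand{\Jq}{\mathrm{DJ}}
\newcommand{\Zg}{\mathcal Z_g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ch}{\operatorname{ch}}
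\newcommand{\td}{\operatorname{td}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Higher caustics on the moduli space of odd spin curves]{On the classes of higher caustics and de Jonqui\`eres divisors on the moduli space of odd spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eta$ be an odd theta characteristic with $h^0(\eta)=1$ on a curve of genus $g\geq3$, and let $A$ be a sum of $r$ zeros of its section. The linear system $|\eta+A|$ has dimension $r$. For $r=1$, Basok computed the classes of the Caustic and Base Point divisors, along which this pencil degenerates. We treat the whole range $0\leq r\leq g-1$. We compute the classes of both divisors along which $|\eta+A|$ has a non-simple ramification point, and of all divisors along which it has a member with $g-2$ points of prescribed multiplicities. Every boundary coefficient is determined. The formulas contain the classes of Farkas--Verra ($r=0$), Basok ($r=1$), and Diaz and Cukierman ($r=g-1$). For $r=1$ they also give the class of the Maxwell divisor.
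\end{abstract}

\maketitle

\section{Introduction.}

We work over $\mathbb C$, and $g\geq3$ throughout. Let $\cSo$ be the moduli space of stable odd spin curves. For a general $(C,\eta)\in\So$ the system $|\eta|$ consists of one reduced divisor $D$. Farkas and Verra~\cite{FV} proved that $\cSo$ is of general type for $g\geq12$ with the help of the closure $\Zg$ of the locus where $D$ is not reduced. Basok~\cite{B1} then considered the pencils $|\eta+p|$ with $p\in D$. His Caustic divisor $\Cau_g$ is the closure of the locus where such a pencil has a triple point other than $p$. His Base Point divisor $\W_g$ is the closure of the locus where it has a base point.

\begin{thma}[\cite{FV}, \cite{B1}]\label{thm:known}
For $g\geq4$ one has in $\Pic(\cSo)\otimes\mathbb Q$
\begin{align*}
[\Zg]&=(g+8)\lambda-\tfrac{g+2}{4}\alpha_0-2\beta_0-\sum_{j=1}^{g-1}2(g-j)\alpha_j,\\
[\Cau_g]&=\tfrac{9g^2+179g-134}{2}\lambda-\tfrac{9g^2+59g-50}{8}\alpha_0-(24g-22)\beta_0-\sum_{j=1}^{g-1}(g-j)(9g+27j-19)\alpha_j,\\
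2[\W_g]&=\tfrac{g^2+11g-6}{2}\lambda-\tfrac{g^2+3g-2}{8}\alpha_0-(2g-2)\beta_0-\sum_{j=1}^{g-1}(g-j)(g+3j-3)\alpha_j .
\end{align*}
\end{thma}

The systems $|\eta|$ and $|\eta+p|$ begin a sequence that ends with the canonical system. Let $0\leq r\leq g-1$, and write $D=A+B$ with $A,B$ effective and $\deg A=r$. Then $\eta+A=K_C-B$ and $h^0(B)=1$, so $|\eta+A|$ has dimension $r$ and degree $g-1+r$. We compute the classes of the degeneracy divisors of all these systems.

\begin{defin}
Let $n=g-2$, and let $m=(m_1,\dots,m_n)$ be positive integers with sum $g-1+r$. The \emph{Caustic}, \emph{Base Point} and \emph{de Jonqui\`eres divisors} of rank $r$ are given by the conditions
\begin{align*}
\Cau_g^r&:\quad h^0(\eta+A-(r+2)q)\geq1,\\
\W_g^r&:\quad h^0(\eta+A-rq)\geq2\qquad(r\geq1),\\
\Jq_g^m&:\quad \eta+A\sim m_1q_1+\dots+m_nq_n .
\end{align*}
Each condition defines a determinantal scheme of tuples $(C,\eta,A,q)$ or $(C,\eta,A,q_1,\dots,q_n)$, see Section~\ref{sec:schemes}. We push its cycle forward to $\So$ and take the closure in $\cSo$. In the third case we divide by the number $|\Aut m|$ of permutations preserving $m$.
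\end{defin}

A point $q$ is a non-simple ramification point of $|\eta+A|$ exactly when it satisfies one of the first two conditions. We write divisor classes as
\[
l\,\lambda-a_0\alpha_0-b_0\beta_0-\sum_{j=1}^{g-1}a_j\alpha_j
\]
and put
\[
h=g-j,\qquad N_0=\binom{g-1}{r},\qquad N_1=\binom{g-2}{r-1},\qquad N_2=\binom{g-3}{r-2}.
\]

\begin{thma}\label{thm:A}
Let $g\geq3$ and $0\leq r\leq g-1$. Then $\Cau_g^r$ and, for $r\geq1$, $\W_g^r$ are effective divisors. Put $k=r+2$ for the first and $k=r$ for the second, and let $k'=k^2-2k+r+2$. Their classes are given by
\begin{align}
l&=\frac{k^2}{4}\Bigl[\bigl((r+1)(g+4k)+r^2+18r+1\bigr)N_0-8(r-4)N_1-20N_2\Bigr]\notag\\
&\qquad-\frac k2\Bigl[(r+1)N_0-(r-7)N_1-10N_2\Bigr],\label{eq:lA}\\
a_j&=\frac h2\Bigl[k^2(r^2+6r+1)N_0-2rk'N_1-2k(k-1)N_2\notag\\
&\qquad-(h-1)\bigl(k^2(r+5)N_1-k'N_2\bigr)\Bigr]\qquad(1\leq j\leq g-1),\label{eq:aA}\\
a_0&=\frac{l+a_1}{12},\qquad b_0=\frac{l+a_{g-1}}{4}-a_0 .\label{eq:a0}
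\end{align}
\end{thma}

The classes of de Jonqui\`eres divisors are expressed by coefficient extraction, as in the classical de Jonqui\`eres formula. Put $S_a=1+\sum_i m_i^at_i$. For $I\subset\{1,\dots,n\}$ let $m_I=\sum_{i\in I}m_i$, and let $[t^I]$ denote the coefficient of $\prod_{i\in I}t_i$. Set
\[
x_2=[t_1\cdots t_n]\frac{S_2^{g-2}}{S_1},\qquad x_{ab}=[t_1\cdots t_n]\frac{S_2^{g-3}S_aS_b}{S_1},\qquad \nu_s(I)=[t^I]\frac{S_2^s}{S_1},
\]
and write $c_+=\max(c,0)$.

\begin{thma}\label{thm:B}
Let $g\geq3$, $0\leq r\leq g-1$, and let $m$ be any partition of $g-1+r$ into $g-2$ parts. The equation $\eta+A\sim\sum m_iq_i$ has no solution on a general odd spin curve, and finitely many outside a subset of codimension two in $\So$. The class of the effective divisor $\Jq_g^m$ is given by
\begin{align}
2|\Aut m|\,l&=N_0(12x_{23}-12x_{22}+3x_{24}-5x_{33})+\tfrac{g+11}{2}(N_0-N_1)(3x_{22}-x_{23})\notag\\
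&\quad-(g+8)(N_0-2N_1+N_2)x_{22},\label{eq:lB}\\
2|\Aut m|\,a_j&=h\bigl((h-1)N_0+2hN_1+(h-3)N_2\bigr)x_{22}-2h(h-1)(N_0+N_1)x_{23}\notag\\
&\quad+hN_0\bigl(x_{24}+(h-2)x_{33}-(h-1)x_2\bigr)\notag\\
&\quad+2\sum_{v=0}^r\binom hv\binom{j-1}{r-v}\sum_I(h+v-1-m_I)_+\,\nu_h(I)\,\nu_j(I^c)\label{eq:aB}
\end{align}
for $1\leq j\leq g-1$, together with~\eqref{eq:a0}.
\end{thma}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Finiteness is Proposition~\ref{prop:finite}. Propositions~\ref{prop:A} and~\ref{prop:B} show that a general spin curve satisfies none of the conditions, and they compute $l$ and $a_1,\dots,a_{g-1}$. Proposition~\ref{prop:pencils} gives~\eqref{eq:a0}.
\end{proof}

For $r=0$ we have $\Cau_g^0=\Zg$. For $r=1$, Theorem~\ref{thm:A} gives the classes $[\Cau_g]+2[\Zg]$ and $2[\W_g]$ of Theorem~\ref{thm:known}, see Section~\ref{sec:checks}. Theorem~\ref{thm:known} is not used in our proofs. Already for pencils, Theorem~\ref{thm:B} adds the component of the Hurwitz discriminant that Theorem~\ref{thm:known} leaves out. This is the \emph{Maxwell divisor}, along which two ramification points of $|\eta+p|$ lie in one fiber.

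\begin{cor}\label{cor:maxwell}
For $g\geq4$,
\begin{align*}
[\Jq_g^{(2,2,1,\dots,1)}]&=(g-3)\Bigl((4g^2+58g-32)\lambda-\tfrac{2g^2+9g-6}{2}\alpha_0-(16g-12)\beta_0\Bigr)\\
&\qquad-4\sum_{j=1}^{g-1}(g-j)\bigl(2g^2-7g+7+2j(g+j-6)\bigr)\alpha_j .
\end{align*}
\end{cor}

For $r=g-1$ the spin structure plays no role. Our divisors are then pulled back from $\cM$, where their classes were found by Cukierman~\cite{Cuk}, Diaz~\cite{Diaz} and Mullane~\cite{Mul}; see also~\cite{CEG}. Basok~\cite{B2} studied the local geometry of the deeper degeneracy loci for $r=1$. Rajan~\cite{Raj} gave universal formulas for de Jonqui\`eres loci in families of smooth curves. We know of no earlier computation of the above classes for $1<r<g-1$.

The divisors carry their determinantal multiplicities. They need not be reduced or irreducible, as $\Cau_g^1$ shows, and we do not determine their decomposition into components.

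The strategy is to extend the determinantal schemes over curves with a separating node so that they do not meet the general boundary fiber. Porteous' formula then gives $l$ and all $a_j$ with $j\geq1$ at once. For Theorem~\ref{thm:A} we modify the bundle of sections along the singular fibers, as Esteves~\cite{E2} did for the hyperelliptic locus in genus three. For Theorem~\ref{thm:B} we twist to multidegree zero and make one blow-up, which produces the last line of~\eqref{eq:aB}. The remaining Chern class is evaluated by a calculus of graphs of the kind used by de Jong~\cite{dJ} for heights of cycles on Jacobians. The general position statements come from degeneration to the flag curves of Eisenbud and Harris, together with the vanishing of residues that underlies~\cite{EH} and~\cite{BCGGM}.

Section~\ref{sec:moduli} contains the background and the degeneration lemmas. Section~\ref{sec:geometric} computes the classes away from the irreducible nodal curves. Section~\ref{sec:test} uses test curves to prove finiteness and to find $a_0$ and $b_0$. Section~\ref{sec:checks} proves Corollary~\ref{cor:maxwell} and checks the formulas against known classes.

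\section{Moduli space of odd spin curves}\label{sec:moduli}

\subsection{Boundary and rational Picard group.}
Cornalba's compactification~\cite{Cor} has a finite map $\rho:\cSo\to\cM$. Two boundary divisors $\mathrm A_0,\mathrm B_0$ lie over $\Delta_0$, and $\rho^*\delta_0=\alpha_0+2\beta_0$. The others are $\mathrm A_1,\dots,\mathrm A_{g-1}$. The stable model of a general point of $\mathrm A_j$ is $X\cup_{x\sim y}Y$. Here $X$ has genus $j$ and an odd theta characteristic $\eta_X$, and $Y$ has genus $h=g-j$ and an even one $\eta_Y$. The class $\alpha_j$ is locally defined by the smoothing parameter of the node of the stable model.

We use three known facts. The moduli spaces of even and of odd spin curves are irreducible~\cite{Cor}. The locus $h^0(\eta)\geq3$ has codimension at least two in $\So$~\cite{Tei}. For $g\geq5$, $\Pic(\So)\otimes\mathbb Q$ is spanned by $\lambda$~\cite{Put}.

Let $\cU$ be the stack, \'etale over $\cM$, of smooth odd spin curves with $h^0(\eta)=1$ and of curves $X\cup Y$ as above with $h^0(\eta_X)=1$ and $h^0(\eta_Y)=0$. Up to codimension two it covers the complement of $\mathrm A_0\cup\mathrm B_0$. We freely remove further subsets of codimension two. In particular, every singular curve in $\cU$ may be assumed general in its $\mathrm A_j$.

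Let $\pi:\cC\to\cU$ be the universal stable curve and $\omega$ its dualizing sheaf. Let $\cX,\cY\subset\cC$ be the divisors swept out by the components $X$ and $Y$. Near a node the family is $zw=t$, with $\cY=\{z=0\}$ and $\cX=\{w=0\}$. Put $\alpha=\sum_{j\geq1}\alpha_j$. We regard $j$, $h$ and similar quantities as locally constant functions on the boundary, so that $h\alpha=\sum(g-j)\alpha_j$. For divisor classes on $\cC$ write $\pair{Z}{Z'}=\pi_*(Z\cdot Z')$. Then
\begin{equation}\label{eq:basic}
\pair\omega\omega=12\lambda-\alpha,\qquad \pair{\cY}{Z}=(\deg_YZ)\,\alpha,\qquad \deg_Y\cY=-1,\qquad\deg_Y\omega=2h-1,
\end{equation}
and similarly for $\cX$.

The next lemma is essentially known, see~\cite{B0} and~\cite{FV2}.

\begin{lemma}\label{lem:D}
The divisors $D$ extend to a relative divisor $\cD\subset\cC$ disjoint from the nodes. On $X\cup Y$ it is $D_X+D_Y$, with $D_X\in|\eta_X|$ and $D_Y\in|\eta_Y+y|$. Moreover
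\[
\pair{\cD}{\omega}=\tfrac{g+11}{2}\lambda-h\alpha,\qquad \pair{\cD}{\cD+\omega}=(g+8)\lambda-2h\alpha .
\]
\end{lemma}

\begin{proof}
Let $\omega_i$ be the normalized holomorphic differentials. On a smooth curve, $\varsigma=\sum_i\partial_i\theta[\eta](0)\,\omega_i$ has divisor $2D$~\cite[Corollary 1.4]{Fay}. By the transformation law of theta functions, $\varsigma$ is a section of $\omega\otimes\lambda^{1/2}$ up to roots of unity. On $X\cup Y$ the theta function is a product, so $\varsigma$ vanishes on $Y$ and restricts on $X$ to a differential with divisor $2D_X$. Since $x\notin D_X$, near the node $\varsigma$ is $z$ times a generator of $\omega$. Hence $\cD$ avoids the nodes and
\[
2\cD+\cY\equiv\omega+\lambda/2 .
\]
The bundle $\cO(\cD)$ extends $\eta$, so $D_Y\sim\eta_Y+cy$ for some $c$, and degrees give $c=1$. The formulas now follow from~\eqref{eq:basic}.
\end{proof}

\subsection{Degeneration to tree curves.}
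A \emph{tree curve} is a stable curve made of a tree of smooth rational curves, the \emph{trunk}, and $s$ connected curves of positive arithmetic genus, the \emph{tails}. Each tail meets the trunk in one point, its \emph{foot}, which we count as a point of the tail. We allow one marked point $x$ on the trunk. The \emph{special points} of the trunk are its nodes, the feet and $x$. The \emph{excess} of the curve is $\sum_R(\operatorname{val}R-3)$, where $R$ runs over the components of the trunk and $\operatorname{val}R$ is the number of special points on $R$. An \emph{elliptic tail} is an irreducible tail of genus one, smooth or nodal. Its only odd theta characteristic is the trivial bundle.

Let $C_t$ be a one-parameter family of smooth curves degenerating to a tree curve. We make finite base changes without mention. Let $\xi_t$ be a nonzero meromorphic function or differential on $C_t$. Its \emph{aspect} $\xi_R$ on a component $R$ is the nonzero limit on $R$ of $t^a\xi_t$, for the appropriate $a$. The aspects of a vector space of differentials form a space of the same dimension.

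A small circle around a point $z$ of a trunk component $R$ deforms to a loop on $C_t$. This loop cuts off the subsurface $\Sigma$ that tends to the small disc together with everything attached at $z$. The argument principle and the residue theorem give two rules.
\begin{enumerate}
\item[(R1)] For a function, the order of $\xi_R$ at $z$ is the degree of $\dv\xi_t$ on $\Sigma$. For a differential it is this degree minus twice the genus of $\Sigma$.
\item[(R2)] If a differential $\xi_t$ has at most one pole, then $\xi_R$ has no residues.
\end{enumerate}

\begin{lemma}\label{lem:zeros}
Let $(C_t,\eta_t)$ degenerate to a tree curve with elliptic tails. Suppose either that exactly one tail is odd and $D_t\in|\eta_t|$, or that all tails are even and $D_t\in|\eta_t+x_t|$. Then the limit of $D_t$ consists of one point on each even tail.
\end{lemma}

\begin{proof}
If no point of $D_t$ tends to a tail, then $\cO(D_t)$, respectively $\cO(D_t-x_t)$, gives an extension of $\eta_t$ that is trivial near this tail. So the tail is odd. The number of even tails is $\deg D_t$.
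\end{proof}

\begin{lemma}\label{lem:count}
Let $C_t$ degenerate to a tree curve with $s$ tails and excess $\varrho$. Suppose that $K_{C_t}\sim B_t+Q_t+cx_t$ with $B_t,Q_t$ effective, where $c=0$ if there is no marked point. Suppose that all points of $B_t$ tend to tails, fewer than $2g'$ of them to a tail of genus $g'$. Contract each tail to its foot, and let $\#Q$ be the number of distinct limit points of $Q_t$. Then $\#Q\geq s-1-\varrho$, and $\#Q\geq s-\varrho$ if $c<0$.
\end{lemma}

\begin{proof}
Let $\xi_t$ be a differential with the given divisor. Let the trunk have $p$ components, hence $p-1$ nodes. Let $n'$ limit points of $Q_t$ be special, and let $n_R$ of them be non-special points of $R$. By (R1), an aspect has a pole at every foot that is not a limit point of $Q_t$. The same holds for a node of the trunk, where the two orders add up to $-2$, and for $x$ if $c<0$. So the aspects have at least $s+p-1-n'$ poles in total, and one more if $c<0$.

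By (R2), $\xi_R=df$ for a rational function $f$, of degree $d$ say. If $f$ has at least two distinct poles, then $df$ has at least $d$ zeros counted with multiplicity, each of order at most $d-1$. So it has at least two distinct zeros. All poles of $\xi_R$ are special, and it has $n_R$ non-special zeros. Hence in all cases $\xi_R$ has at most $n_R+\operatorname{val}R-2$ poles. Summing over $R$ bounds the total number of poles by $\sum n_R+p+\varrho$. Since $\#Q=n'+\sum n_R$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:comb}
Let $(C_t,x_t)$ degenerate to a tree curve with irreducible trunk and $s$ elliptic tails. Let the points of an effective divisor $B_t$ tend to different tails. Put $u=s-\deg B_t$, let $v\geq0$, and assume $r=u+v-1\geq0$. Then for small $t\neq0$:
\begin{enumerate}
\item[(a)] $h^0(K_{C_t}-B_t-ux_t)=0$;
\item[(b)] $h^0(K_{C_t}-B_t+(v+1)x_t-rq)\leq1$ for all $q\neq x_t$.
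\end{enumerate}
\end{lemma}

\begin{proof}
Choose a coordinate $z$ on the trunk $R$ with $x=\infty$. Call a foot \emph{free} if no point of $B_t$ tends to its tail, and let $z_1,\dots,z_u$ be the free feet. The space $V_t=H^0(K_{C_t}-B_t+(v+1)x_t)$ has dimension at least $u+v$. By (R1) and (R2), its space of aspects $V_R$ lies in the span of
\[
\frac{dz}{(z-z_1)^2},\ \dots,\ \frac{dz}{(z-z_u)^2},\qquad dz,\ z\,dz,\ \dots,\ z^{v-1}dz .
\]
So $V_R$ equals this span, and its orders at $x$ are $-v-1,\dots,-2,0,\dots,u-1$. The orders of $V_t$ at $x_t$ are termwise no larger, are at least $-v-1$, and omit $-1$. So they are the same. This proves (a). It also shows that no zero of the Wronskian of $V_t$ other than $x_t$ tends to $x$.

Suppose that (b) fails at points $q_t$. These are zeros of the Wronskian, so their limit $\bar q\in R$, taken after contracting the tails, is not $x$. By Riemann--Roch there are nonzero functions $f_t$ with $\dv f_t\geq(v+1)x_t-B_t-rq_t$. For $\xi_t\in V_t$ the differential $f_t\xi_t$ has at most one pole. Hence $f_R\,\xi$ has no residues for any $\xi\in V_R$.

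At a non-free foot other than $\bar q$, the function $f_R$ has at most a simple pole, and some $\xi\in V_R$ is regular and nonzero. So $f_R$ is regular there. At a free foot $z_i\neq\bar q$ it is regular, and the residue condition gives $f_R'(z_i)=0$. At $x$ it vanishes to order at least $v+1$. Thus $f_R$ is nonconstant and has a single pole, at $\bar q$. If this pole has order $d$, then $df_R$ has $d-1$ zeros.

If $\bar q$ is a non-free foot, then $d\leq r+1$, while we have found $u+v=r+1$ zeros. Otherwise $d\leq r$, and we have found at least $r$ zeros. Both cases are impossible.
\end{proof}

\begin{prop}\label{prop:general}
Let $X\cup Y$ be general in $\mathrm A_j$. Let $(Z,o)$ be $(X,x)$ or $(Y,y)$, and let $s$ be its genus. Then $D_Z$ is reduced. Moreover, for every $0\leq B_Z\leq D_Z$, with $u=s-\deg B_Z$:
\begin{enumerate}
\item[(a)] $h^0(K_Z-B_Z-uo)=0$;
\item[(b)] $h^0(K_Z-B_Z+(v+1)o-rq)\leq1$ whenever $q\neq o$, $0\leq v\leq g$ and $r=u+v-1\geq0$;
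\item[(c)] if $K_Z\sim B_Z+Q+co$ with $Q$ effective and $c\geq-2g$, then $Q$ has at least $s-1$ distinct points, and at least $s$ if $c<0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $s=1$ everything follows from degrees and from $o\notin D_Z$. Let $s\geq2$. Each assertion fails on a constructible subset of the irreducible moduli space of triples $(Z,\eta_Z,o)$. If this subset were dense, it would contain a family degenerating to any prescribed tree curve as in Lemma~\ref{lem:zeros}. For reducedness this contradicts Lemma~\ref{lem:zeros}. For (a) and (b) take an irreducible trunk and apply Lemma~\ref{lem:comb}. For (c) take excess zero and apply Lemma~\ref{lem:count}.
\end{proof}

\section{Geometric interpretation of the divisors.}\label{sec:geometric}

\subsection{Spinors with $r$ marked zeros.}\label{sec:schemes}
Let $T$ be the normalization of the space of decompositions $D=A+B$ with $\deg A=r$ over $\cU$. The map $p:T\to\cU$ is finite of degree $N_0$, and every component of $T$ dominates $\cU$. We may assume that $T$ is smooth and, by Proposition~\ref{prop:general}, that $p$ is \'etale over the boundary. From now on $\pi:\cC\to T$ is the pulled back family and $\cB\subset\cC$ is the universal divisor $B$. On the boundary put
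\[
u=j-\deg B_X,\qquad v=h-\deg B_Y=\deg A_Y,\qquad u+v=r+1 .
\]
Over $\mathrm A_j$ there are $\binom hv\binom{j-1}{r-v}$ sheets with a given $v$. Summing over all sheets,
\begin{equation}\label{eq:moments}
\textstyle\sum1=N_0,\qquad\sum v=hN_1,\qquad\sum v(v-1)=h(h-1)N_2 .
\end{equation}

Put $\psi=\pair\cB\omega$ and $\zeta=\pair{\cB}{\cB+\omega}$. On a finite cover where $\cD$ is a sum of sections $p_i$, adjunction shows that $\zeta$ is the sum of $\pair{p_i}{p_{i'}}$ over ordered pairs of distinct sections in $\cB$. One section lies in $N_0-N_1$ of the divisors $\cB$, and two sections lie in $N_0-2N_1+N_2$ of them. So Lemma~\ref{lem:D} gives
\begin{equation}\label{eq:push}
p_*\psi=(N_0-N_1)\bigl(\tfrac{g+11}{2}\lambda-h\alpha\bigr),\qquad p_*\zeta=(N_0-2N_1+N_2)\bigl((g+8)\lambda-2h\alpha\bigr).
\end{equation}

Let $L=\omega(-\cB)$ and $V=\pi_*L$. On $X\cup Y$ we have $h^0(B_X)=h^0(B_Y)=1$, so the sections of $L$ form the space $H^0(K_X-B_X)\oplus H^0(K_Y-B_Y)$ of dimension $u+v$. Hence $V$ is a bundle of rank $r+1$ and $R^1\pi_*L=R^1\pi_*\omega=\cO$. By Grothendieck--Riemann--Roch and~\eqref{eq:basic},
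\begin{equation}\label{eq:L}
c_1(V)=\lambda-\psi+\tfrac12\zeta,\qquad\pair L\omega=12\lambda-\alpha-\psi,\qquad\pair LL=12\lambda-\alpha-3\psi+\zeta .
\end{equation}
The three schemes in the Definition are the loci, over smooth curves, where the evaluation maps
\[
V\to H^0(L|_{(r+2)q}),\qquad V\to H^0(L|_{rq}),\qquad V\to H^0(L|_{\sum m_iq_i})
\]
fail to have maximal rank.

\subsection{Classes of $\Cau_g^r$ and $\W_g^r$ over $\cU$.}

\begin{prop}\label{prop:A}
The first two schemes have codimension two in $\cC$ and are finite over $T$. On $\cU$ the classes of $\Cau_g^r$ and $\W_g^r$ equal $l\lambda-\sum_{j\geq1}a_j\alpha_j$, with coefficients~\eqref{eq:lA} and~\eqref{eq:aA}.
\end{prop}

\begin{proof}
Let $J_k$ be the locally free jet bundle of $L$ of rank $k$ on $\cC$~\cite{E1}. It has a filtration with quotients $\omega^a(-\cB)$, $1\leq a\leq k$. There is a map $\pi^*V\to J_k$, given locally by $\phi\mapsto(\phi,\partial\phi,\dots,\partial^{k-1}\phi)$, where $\partial$ generates $\omega^{-1}$. At a node we take $\partial=z\partial_z-w\partial_w$. This map can degenerate along whole components of singular fibers, so we enlarge its source.

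\emph{An adapted basis.} For $1\leq a\leq u$ the bundle $L(-a\cY)$ restricts to $K_X-B_X-(a-1)x$ and to $K_Y-B_Y+(a+1)y$. By Proposition~\ref{prop:general}(a) and Riemann--Roch, these have $u-a+1$ and $v+a$ independent sections, and neither has a base point at the node. So $L(-a\cY)$ has $r+1$ independent sections on $X\cup Y$, as it does on the smooth fibers. All of them therefore extend. Near the boundary we obtain a section $\phi_a$ of $V$ which is $z^a$ times a generator of $L$ at the node. In the same way, for $1\leq a\leq v$ there is a section $\phi_{-a}$ which is $w^a$ times a generator. Their orders at $x$ and $y$ show that these $r+1$ sections form a basis of $V$.

Near the boundary define
\[
\cV=\bigoplus_{a=1}^u\cO(a\cY)\,\phi_a\ \oplus\ \bigoplus_{a=1}^v\cO(a\cX)\,\phi_{-a}\ \supset\ \pi^*V .
\]
The map to $J_k$ extends to $\cV$. Up to scaling its columns, its matrix at the node is the Vandermonde matrix $(a^i)$, with $a\in\{-v,\dots,-1,1,\dots,u\}$ and $0\leq i<k$. So it has maximal rank there. In particular $\cV\to J_{r+1}$ is an isomorphism at the generic points of $\cX$ and $\cY$. Thus $\cV$ does not depend on the basis, and it glues with $\pi^*V$ to a vector bundle on $\cC$.

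\emph{No degeneracy on singular fibers.} On $X\smallsetminus x$ the bundle $\cV$ is generated by the $\phi_a$ and the $t^{-a}\phi_{-a}$. These restrict to a basis of $H^0(K_X-B_X+(v+1)x)$. So $\cV\to J_r$ is surjective on $X\smallsetminus x$ by Proposition~\ref{prop:general}(b). If $\cV\to J_{r+2}$ had a kernel at $q\in X\smallsetminus x$, we would have
\[
K_X\sim B_X+(r+2)q+Q'-(v+1)x
\]
with $Q'$ effective of degree $j-2$. If $x\notin Q'$, this relation has a pole at $x$ and at most $j-1$ points besides $B_X$ and $x$. If $x\in Q'$, it has at most $j-2$ such points. Both cases contradict Proposition~\ref{prop:general}(c). The same argument applies to $Y$.

So the degeneracy schemes of $\cV\to J_{r+2}$ and $\cV\to J_r$ miss the singular fibers. They coincide with the schemes of Section~\ref{sec:schemes} and dominate no component of $T$. They consist of ramification points, so they are finite over $T$. Hence they have the expected codimension two.

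\emph{The class.} Write $k=r+1+\eps$ with $\eps=\pm1$, and let $G=J_k-\cV$. By Porteous' formula~\cite[14.4]{Ful} the class of the degeneracy scheme is $c_2(\eps G)=\frac12c_1(G)^2-\eps\ch_2(G)$. From the descriptions of $J_k$ and $\cV$,
\begin{align*}
c_1(G)&=\tbinom{k+1}{2}\omega-k\cB-c_1(V)-\tbinom{u+1}{2}\cY-\tbinom{v+1}{2}\cX,\\
2\pi_*\ch_2(G)&=\sum_{a=1}^k\pair{a\omega-\cB}{a\omega-\cB}+\Bigl(\sum_{a=1}^ua^2+\sum_{a=1}^va^2\Bigr)\alpha .
\end{align*}
Expanding with~\eqref{eq:basic}, \eqref{eq:L} and $u+v=k-\eps$, we obtain
\begin{align*}
2\pi_*c_2(\eps G)&=\bigl(3k^2(k+1)^2-2\eps k^2(2k+3)-2k(kg-1)\bigr)\lambda\\
&\quad+k\bigl(k(2g-r-3)-2\bigr)\psi-k\bigl(k(g-1)-1\bigr)\zeta\\
&\quad-\Bigl(k^2\bigl(u(u+1)h+v(v+1)j\bigr)+(k^2+k-1+\eps)uv\Bigr)\alpha .
\end{align*}
Now apply $p_*$, using~\eqref{eq:moments} and~\eqref{eq:push}. The identities $(g-1)N_1=rN_0$ and $(g-2)N_2=(r-1)N_1$ bring the result to the form~\eqref{eq:lA}, \eqref{eq:aA}.
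\end{proof}

\subsection{Class of $\Jq_g^m$ over $\cU$.}
In this subsection we use the finiteness statement, Proposition~\ref{prop:finite}. Its proof depends only on Section~\ref{sec:moduli}.

On $\cC\times_T\cC$ let $\Delta$ be the diagonal and put $\Delta'=\Delta+\cY\times_T\cY$. This divisor is Cartier, since at a pair of nodes its equation is $z_0=z_1$. For every point $q$ of a singular fiber, $\Delta'$ has degree $1$ on $X\times q$ and degree $0$ on $Y\times q$. Put
\[
d_Y=\deg_YL=h+v-1,\qquad L'=L(d_Y\cY).
\]
Then $L'$ has degree $0$ on $Y$, and
\begin{equation}\label{eq:Lprime}
\pair{L'}{L'}=\pair LL+d_Y^2\,\alpha,\qquad\pair{L'}{\omega}=\pair L\omega+d_Y(2h-1)\alpha .
\end{equation}
Let $\varpi:P\to T$ be the $n$-th fiber power of $\cC$. On the family $\pi:\cC\times_TP\to P$ we give the first factor the index $0$ and set
\[
M=L'_0\Bigl(-\sum_im_i\Delta'_{0i}\Bigr),\qquad F=-R\pi_*M .
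\]
The bundle $M$ has degree zero on every component of every fiber, and $F$ has virtual rank $g-1$.

\begin{lemma}\label{lem:graphs}
We have
\[
2\varpi_*c_{g-1}(F)=-x_{22}\pair{L'}{L'}+x_{23}\pair{L'}{\omega}+(3x_{24}-5x_{33})\lambda+h\bigl((h-1)x_2-(h-2)x_{33}-x_{24}\bigr)\alpha .
\]
\end{lemma}

The lemma is proved in Section~\ref{sec:graphs}.

\begin{prop}\label{prop:B}
The third scheme of Section~\ref{sec:schemes} dominates no component of $T$. On $\cU$ the class of $\Jq_g^m$ equals $l\lambda-\sum_{j\geq1}a_j\alpha_j$, with coefficients~\eqref{eq:lB} and~\eqref{eq:aB}.
\end{prop}

\begin{proof}
\emph{No solutions on singular fibers.} If $M$ has a nonzero section on a fiber, it is trivial there. Suppose this happens for points $q_i\in X\cup Y$. Split $\sum m_iq_i$ into a part $Q_X$ on $X\smallsetminus x$, a part $Q_Y$ on $Y\smallsetminus y$, and a part of degree $m_0$ at the node. Restricting $M$ to the two components gives
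\[
K_X\sim B_X+Q_X+(\deg Q_Y+m_0-d_Y-1)x,\qquad K_Y\sim B_Y+Q_Y+(d_Y-\deg Q_Y-1)y .
\]
The coefficients of $x$ and $y$ add up to $m_0-2$. So either one of them is negative, or some $q_i$ is the node. In both cases Proposition~\ref{prop:general}(c) gives $n\geq(j-1)+(h-1)+1=g-1$, which is false.

This proves the first assertion. By Proposition~\ref{prop:finite} we may assume that the locus where $M$ is trivial is finite over $T$. So it has codimension at least $n+1=g-1$ in $P$.

\emph{A determinantal description.} Consider the Cartier divisor $\ell=\sum m_i\cY_i-d_Y\alpha$ on $P$. Let $\widetilde P\to P$ be the normalized blow-up of the fractional ideal $\cO+\cO(-\ell)$. On $\widetilde P$ we have $\ell=\ell_+-\ell_-$, where $\ell_\pm$ are disjoint effective Cartier divisors. Put $\widetilde M=M(-\ell_-)$. Then $\omega\otimes\widetilde M^{-1}$ is the bundle of the divisor
\[
\cB_0-d_Y\cY_0+\sum m_i\Delta'_{0i}+\ell_- .
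\]
Away from $\cY_0$ this divisor is $\cB_0+\sum m_i\Delta_{0i}+\ell_-$. Away from $\cX_0$ it is $\cB_0+\sum m_i\Delta_{0i}+\ell_+$. The space $\cC\times_T\widetilde P$ is normal, so the divisor is effective. It contains no entire fiber, because $\ell_+$ and $\ell_-$ are disjoint.

We thus have a map $\widetilde M\to\omega$ that is nonzero on every fiber. By Serre duality $R^1\pi_*\widetilde M\to R^1\pi_*\omega=\cO$ is surjective. Represent $R\pi_*\widetilde M$ by a map of vector bundles $E_0\to E_1$, and let $E_1'$ be the kernel of $E_1\to\cO$. The map $E_0\to E_1'$ fails to be injective exactly where $M$ is trivial, and the expected codimension of this locus is $g-1$. Over smooth curves, $E_0\to E_1'$ and the third evaluation map have the same cokernel, namely $\ker(R^1\pi_*M\to R^1\pi_*L)$. Their degeneracy schemes are therefore cut out by the same Fitting ideal. By Porteous' formula our scheme has class $c_{g-1}(F(-\ell_-))$.

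\emph{The contribution of the blow-up.} Let $f(s)=\sum_ac_{g-1-a}(F)s^a$, so that the class is $f(-\ell_-)$. Since $\ell_+\ell_-=0$,
\[
f(-\ell_-)=c_{g-1}(F)-\ell_-\cdot\frac{f(\ell)-f(0)}{\ell},
\]
where the quotient is a polynomial in classes pulled back from $P$. Let $P_I\subset P$ be the boundary divisor with fibers $Y^I\times X^{I^c}$. Along $P_I$ the divisor $\ell$ has multiplicity $m_I-d_Y$. So $\ell_-$ pushes forward to $\sum_I(d_Y-m_I)_+P_I$.

We compute the degree of the quotient on $Y^I\times X^{I^c}$. Let $e_i$ be the class of a point in the $i$-th factor, and put $\xi_X=\sum_{i\notin I}m_ie_i$ and $\xi_Y=\sum_{i\in I}m_ie_i$. Numerically $\ell=\xi_X-\xi_Y$. Also $M=\mathcal P(-\xi_X)$, where $\mathcal P$ is pulled back from a normalized Poincar\'e bundle on the Jacobian of $X\cup Y$. We have $c(-R\pi_*\mathcal P)=e^{\theta}$ numerically, where $\theta=\theta_X+\theta_Y$ is the pulled back theta class~\cite[VII.4]{ACGH}. Hence
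\[
f(s)=\sum_a\frac{\theta^{g-1-a}}{(g-1-a)!}(s-\xi_X)^a,
\]
and the degree of the quotient is
\[
\int_{Y^I}\frac{e^{\theta_Y}}{1+\xi_Y}\ \cdot\int_{X^{I^c}}\frac{e^{\theta_X}}{1+\xi_X}=\nu_h(I)\,\nu_j(I^c).
\]
The last equality follows from Poincar\'e's formula in the form $\int_{Y^{I'}}e^{\theta_Y}=[t^{I'}]S_2^h$ for $I'\subset I$. We conclude that
\[
|\Aut m|\,[\Jq_g^m]=p_*\Bigl(\varpi_*c_{g-1}(F)-\sum_I(d_Y-m_I)_+\,\nu_h(I)\,\nu_j(I^c)\,\alpha\Bigr).
\]
Substitute Lemma~\ref{lem:graphs}, \eqref{eq:Lprime} and~\eqref{eq:L}, and apply~\eqref{eq:push}. By~\eqref{eq:moments}, the sums over the sheets that occur are
\begin{align*}
\textstyle\sum(d_Y^2-1)&=h\bigl((h-2)N_0+(2h-1)N_1+(h-1)N_2\bigr),\\
\textstyle\sum\bigl(d_Y(2h-1)-1\bigr)&=h\bigl((2h-3)N_0+(2h-1)N_1\bigr).
\end{align*}
This gives~\eqref{eq:lB} and~\eqref{eq:aB}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:graphs}.}\label{sec:graphs}
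The argument applies to any line bundle $L'$ of degree $d=\sum m_i$ that has degree zero on $Y$.

\emph{Normalization.} Change the base to $\cC\smallsetminus\cY$. This is injective on rational Picard groups and provides a section $e$ disjoint from $\cY$. We compute modulo $e^*\omega$ and $e^*L'$. The terms discarded in this way add up to a combination of these two classes, with coefficients that depend only on $g$ and $m$. Take for the original family a single smooth curve $C$ with a general $L'$. Both sides of the lemma then vanish, while the two classes are independent in $\Pic(C)\otimes\mathbb Q$. So the coefficients are zero and nothing is lost.

Put $\gamma=\Delta'-e_0-e_1$. As a correspondence, $\gamma$ acts on divisor classes by
\[
\gamma(Z)=Z+(\deg_YZ)\cY-(\deg Z)\,e-e^*Z,
\]
and this remains true after base change. Consequently
\begin{equation}\label{eq:gamma}
\pi_*\gamma=0,\qquad\gamma\circ\gamma=\gamma,\qquad\gamma\cdot e_1=0,\qquad e^2=0 .
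\end{equation}
The restriction of $\gamma$ to the diagonal is $\tau=-\omega+\cY-2e$, of fiber degree $-2g$. Put $\Lambda=\gamma(L')=L'-d\cdot e$ and $\Omega=\gamma(\omega)=-\gamma(\tau)$. Then
\[
\pair\Lambda\Lambda=\pair{L'}{L'},\qquad\pair\Lambda\Omega=\pair{L'}{\omega},\qquad\pair\Omega\Omega=12\lambda+4h(h-1)\alpha .
\]

For $I\subset\{1,\dots,n\}$ let $U_I=\sum_{i\in I}m_i\gamma_{0i}-\Lambda_0$, and let $F_I=-R\pi_*\cO(-U_I)$ on the fiber power $\cC^I$. Then $F$ is the twist of $F_{\{1,\dots,n\}}$ by $-\sum m_ie_i$. By~\eqref{eq:gamma}, multiplication by $e_i$ removes $i$ from $I$. Expanding the powers of $-\sum m_ie_i$, we find that $\varpi_*c_{g-1}(F)$ is the codimension one part of
\begin{equation}\label{eq:Psi}
[t_1\cdots t_n]\,\frac{\Psi}{S_1},\qquad\Psi=\sum_It^I\,\varpi_*c(F_I).
\end{equation}
From now on we set $t_i^2=0$.

\emph{Graphs.} Write the Todd class of $\pi$ as $1-\omega/2+\td_2+\cdots$, so that $\pi_*\td_2=\lambda$. Grothendieck--Riemann--Roch gives
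\[
\log c(F_I)=-\pi_*\Bigl(\sum_{a\geq2}\frac{U_I^a}{a(a-1)}+\frac\omega2\sum_{a\geq1}\frac{U_I^a}{a}+\td_2\sum_{a\geq0}U_I^a+\cdots\Bigr),
\]
where the omitted terms contain Todd classes of degree at least three.

Encode each monomial of the exponential by a bipartite graph. It has a black vertex for each factor $\pi_*(\cdot)$, a white vertex for each $i\in I$, and an edge for each factor $\gamma_{0i}$. A factor $\omega$ or $\td_a$ is a decoration of its black vertex. Since $\gamma(\Lambda)=\Lambda$, we draw a factor $-\Lambda_0$ as an edge to a white leaf decorated by $-\Lambda$. The \emph{value} of a graph is the pushforward to $T$ of the product of its edges and decorations.

Values are multiplicative over connected components. So $\log\Psi$ is the sum, over connected graphs, of the value times the vertex weights, divided by the number of automorphisms. The weight of an $a$-valent vertex is
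\[
S_a-1\ \text{(white, undecorated)},\qquad-(a-2)!\ \text{(black)},\qquad-\tfrac12(a-1)!\ \text{(black, with $\omega$)}.
\]
The value of a connected graph has codimension $b_1-1$ plus the degree of its decorations, where $b_1$ is its first Betti number.

By~\eqref{eq:gamma}, a graph with an undecorated leaf or an undecorated isolated vertex has value zero. Also, erasing an undecorated bivalent vertex does not change the value. In codimension zero only cycles remain. They contribute
\[
-2g\sum_{a\geq1}\frac{(1-S_2)^a}{2a}=g\log S_2 .
\]
In the other graphs we erase the undecorated bivalent vertices and sum the resulting geometric series. An edge then has weight
\[
-\frac1{S_2}\ \text{(white--white)},\qquad\frac1{S_2}\ \text{(white--black)},\qquad\frac{S_2-1}{S_2}\ \text{(black--black)}.
\]

\emph{Codimension one.} Consider first the graphs with a separating edge. Each end of this edge is a decorated leaf or a trivalent vertex with a loop. After applying $\gamma$, the white ends add up to $-\Lambda+\frac{S_3-1}{2S_2}\Omega$. The black ends add up to $-\frac12\Omega+\frac{S_2-1}{2S_2}\Omega=-\frac{1}{2S_2}\Omega$. So these graphs contribute
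\[
\frac{\pair\Omega\Omega}{8S_2^2}-\frac{1}{2S_2}\Bigl\langle\Lambda-\frac{S_3}{2S_2}\Omega,\ \Lambda-\frac{S_3}{2S_2}\Omega\Bigr\rangle .
\]
The remaining graphs are listed below. Their weights are summed over the colors of the vertices and divided by the number of automorphisms.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|c|c}
\text{graph}&\text{weight}&\text{value}\\\hline
\text{a vertex with }\td_2&-1&\lambda\\
\text{a loop at a vertex with }\omega&-\dfrac{S_2-1}{4S_2}&\pair\tau\omega=-12\lambda+2h\alpha\\
\text{two loops at one vertex}&\dfrac{S_4-1-2(S_2-1)^2}{8S_2^2}&\pair\tau\tau=12\lambda-4h\alpha\\
\text{three edges joining two vertices}&\dfrac{(S_2-1)^3+1-S_3^2}{12S_2^3}&12\lambda-6h\alpha
\end{array}
\]
For the last value, write $\gamma^3=\gamma^2\cdot(\Delta+\cY\times_T\cY)$ and use $\int_{Y\times Y}\gamma^2=-2h$. The five contributions add up to
\[
\frac{-S_2^2\pair{L'}{L'}+S_2S_3\pair{L'}{\omega}+(3S_2S_4-5S_3^2)\lambda+h\bigl((h-1)S_2-(h-2)S_3^2-S_2S_4\bigr)\alpha}{2S_2^3}.
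\]
The codimension one part of $\Psi$ is $S_2^g$ times this expression. Now~\eqref{eq:Psi} proves the lemma.\qed

\section{Intersection with test curves.}\label{sec:test}

A \emph{flag} is a pointed smooth elliptic curve, or a pointed tree curve of excess zero with smooth elliptic tails. We call a flag \emph{even} if all its elliptic components are even, and \emph{odd} if exactly one is odd.

\subsection{Finiteness in codimension one.}

\begin{prop}\label{prop:finite}
Outside a subset of codimension two in $\So$, the equation $\eta+A\sim\sum_{i=1}^{g-2}m_iq_i$ has finitely many solutions.
\end{prop}

\begin{proof}
For $g=3$ this is clear. For $g=4$ the hyperelliptic locus has codimension two. On a non-hyperelliptic curve the map $(q_1,q_2)\mapsto m_1q_1+m_2q_2\in\Pic(C)$ is an immersion off the diagonal and does not contract the diagonal. So it is finite.

Let $g\geq5$. Suppose that there are infinitely many solutions over the general point of an irreducible divisor $\Theta\subset\cSo$ not contained in the boundary. Consider the following complete curves in $\cSo$.
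\begin{enumerate}
\item[$R_h$:] For $1\leq h\leq g-3$, attach even flags of genera $1,1,h$ and an odd flag of genus $g-h-2$ to four points of $\mathbb P^1$, and vary the cross-ratio.
\item[$H$:] To an odd elliptic curve attach an even elliptic curve at a fixed point and an even flag of genus $g-2$ at a moving point.
\item[$G$:] To a smooth even spin curve of genus two attach an odd flag of genus $g-2$ at a moving point.
\item[$\Gamma$:] Take a nonconstant complete family of odd spin curves of genus two and compact type. Attach an even flag of genus $g-2$ at a Weierstrass point other than the zero of the spinor.
\end{enumerate}
Families like $G$ and $H$ are used in~\cite{FV} and~\cite{B1}. The family $\Gamma$ exists because the Satake boundary of $\mathcal A_2$ has codimension two, and $\Gamma\cdot\lambda>0$. Its six Weierstrass sections are disjoint: on a reducible member they are the points of order two on the two components, with the node as origin.

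The members of $R_h$ are tree curves with $g$ tails and excess at most one. The members of $H$, $G$ and $\Gamma$ are tree curves of excess zero with $g-1$ tails. One of these tails, $Z$, has genus two. Let $y$ be its foot.

We claim that in any smoothing, the limit of $D_t$ consists of one point on each even elliptic tail, together with two points on $Z$ for $G$ and one point on $Z$ for $H$ and $\Gamma$. These numbers add up to $g-1$, so it is enough to prove them as lower bounds. For the elliptic tails, and for $Z$ in the family $H$, argue as in Lemma~\ref{lem:zeros}. For $G$, at most one point on $Z$ would make $\eta_Z$ effective. For $\Gamma$, suppose that no point tends to $Z$. If $Z$ is smooth, then $\eta_Z\sim y$, contrary to the choice of $y$. If $Z$ has a node $o$, the theta characteristic of its even component is trivial or, when $y$ lies on that component, a multiple of $y-o$. This is again excluded by the choice of $y$. The claim follows.

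Lemma~\ref{lem:count} therefore applies to all four families. It shows that in any smoothing, every solution $Q_t=\sum m_iq_{i,t}$ has $\#Q\geq g-2$.

Suppose that $\Theta$ meets one of the four curves. Choose a smoothing of the intersection point inside $\Theta$, and divisors $A_t$ for which there are infinitely many solutions. The solutions in $C_t^n$ then surject onto some factor. So for any section $q_t$ there is, after base change, a solution $Q_t$ containing $q_t$. Let $q_t$ tend to a general point $q_0$ of an elliptic tail $E$. The part of the limit of $B_t+Q_t$ that lies on $E$ is linearly equivalent to a multiple of the foot. The limit of $B_t$ does not depend on $q_0$, so some $q_{i,t}$ must tend to a point of $E$ other than $q_0$. Thus two of the $g-2$ points tend to one tail, and $\#Q\leq g-3$. This contradiction shows that $\Theta$ misses all four curves.

Write $[\Theta]=l\lambda-a_0\alpha_0-b_0\beta_0-\sum_{h=1}^{g-1}c_h\alpha_{g-h}$. The equations $R_h\cdot\Theta=0$ read
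\[
c_{h+2}-2c_{h+1}+c_h=c_2-2c_1 ,
\]
so $c_h=c'h+c''h^2$ for some constants $c',c''$. The equation $H\cdot\Theta=0$ reads $c_1+c_{g-2}=c_{g-1}$, so $c''=0$. The equation $G\cdot\Theta=0$ reads $c_2=0$, so $c'=0$. Finally $\Gamma\cdot\Theta=0$ gives $l=0$. Hence the image of $\Theta$ in $\mathcal M_g$ is a nonzero effective divisor with trivial rational class. This is impossible, since $\mathcal M_g$ has no nonconstant regular functions for $g\geq3$.
\end{proof}

\subsection{Coefficients at $\alpha_0$ and $\beta_0$.}

\begin{prop}\label{prop:pencils}
The classes of $\Cau_g^r$, $\W_g^r$ and $\Jq_g^m$ satisfy~\eqref{eq:a0}.
\end{prop}

\begin{proof}
We use the two elliptic pencils of~\cite[Section 5]{FV}. Attach a pencil of plane cubics, at a base point, to a fixed pointed stable spin curve of genus $g-1$. In $F_0$ the cubics carry the odd theta characteristic and the fixed curve is even. In $G_0$ the cubics carry the three even theta characteristics and the fixed curve is odd. The nonzero intersection numbers with the generators are
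\begin{gather*}
F_0\cdot\lambda=1,\qquad F_0\cdot\alpha_0=12,\qquad F_0\cdot\alpha_1=-1,\\
G_0\cdot\lambda=3,\qquad G_0\cdot\alpha_0=G_0\cdot\beta_0=12,\qquad G_0\cdot\alpha_{g-1}=-3 .
\end{gather*}
They do not depend on the fixed curve. So it is enough to choose that curve so that the pencils miss the divisor.

For $\Jq_g^m$ take a flag. All members of the pencils are then tree curves of excess zero with $g$ elliptic tails, exactly one of which is odd. By Lemmas~\ref{lem:zeros} and~\ref{lem:count}, on nearby smooth curves every divisor in $|\eta+A|$ has at least $g-1$ distinct points. So the pencils miss $\Jq_g^m$. They also miss $\Cau_g^r$, because a divisor of degree $g-1+r$ containing $(r+2)q$ has at most $g-2$ distinct points.

For $\W_g^r$ choose the fixed curve so that the members have the same tails and an irreducible trunk. Apply Lemma~\ref{lem:comb}(b) with $s=g$, $v=0$ and an auxiliary section $x_t\neq q_t$.
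\end{proof}

\section{Special cases and test relations.}\label{sec:checks}

\begin{proof}[Proof of Corollary~\ref{cor:maxwell}]
Here $r=1$, so $N_0=g-1$, $N_1=1$ and $N_2=0$. Extracting $t_1\cdots t_n$ and dividing by $|\Aut m|$ amounts to putting $S_a=1+s+2^a\tau$ and extracting $s^{g-4}\tau^2$. After this division,
\begin{gather*}
x_{22}=8g^2-32g+28,\qquad x_{23}=8g^2-16g-12,\\
x_{24}=8g^2+16g-92,\qquad x_{33}=8g^2-36,
\end{gather*}
while $x_2=0$ for $g\geq5$ and $x_2=4$ for $g=4$. Let $w_a(h)$ be the coefficient of $\tau^a$ in $(1+4\tau)^h/(1+2\tau)$. The sum over $I$ in~\eqref{eq:aB} becomes
\[
\sum_{a,b}(h+v-1-2a-b)_+\binom{h-1-a}{b}\binom{j-3+a}{g-4-b}w_a(h)\,w_{2-a}(j).
\]
For $j\geq3$ only the term $a=0$, $b=h-1$ can be nonzero, and it equals $v(8j^2-16j+4)$. For $j\leq2$ and $g\geq5$, Vandermonde's identity gives the same value for each $v$ that occurs. For $j\leq2$ and $g=4$ there are additional terms, which cancel the contribution of $x_2$. Substituting into Theorem~\ref{thm:B} gives the stated class.
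\end{proof}

We finish by comparing the formulas with classes obtained by other methods. For $r=0$, Theorem~\ref{thm:A} gives $l=g+8$ and $a_j=2(g-j)$, which is the class of $\Zg$.

For $r=1$ it gives
\begin{align*}
\Cau_g^1&:\quad l=\tfrac12(9g^2+183g-102),& a_j&=(g-j)(9g+27j-15),\\
\W_g^1&:\quad l=\tfrac12(g^2+11g-6),& a_j&=(g-j)(g+3j-3).
\end{align*}
These are $[\Cau_g]+2[\Zg]$ and $2[\W_g]$. The factor two in the second class reflects the symmetry of $h^0(\eta+p-q)$ in $p$ and $q$, as noted in~\cite{B1}. The term $2[\Zg]$ comes from the solutions $q=p$, which~\cite{B1} excludes. Indeed, near a double zero of the spinor the pencil is given by $f=z^2(z-\epsilon)$ times a unit, where $\epsilon$ is a coordinate on $T$. The scheme $f'=f''=0$ has multiplicity two.

For $r=g-1$ it gives
\begin{align*}
\Cau_g^{g-1}&:\quad l=\tfrac12(g+1)(g+2)(3g^2+3g+2),& a_j&=\tfrac12j(g-j)(g+1)(g+2)^2,\\
\W_g^{g-1}&:\quad l=\tfrac12g^2(g-1)(3g-1),& a_j&=\tfrac12j(g-j)g(g^2+g-4).
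\end{align*}
These are the classes of Cukierman and Diaz.

Finally, for $g=4$ and $m=(4,2)$, Theorem~\ref{thm:B} gives the pullback of
\[
1848\lambda-200\delta_0-552\delta_1-696\delta_2=\rho_*[\mathcal Z_4]+12\,(34\lambda-4\delta_0-14\delta_1-18\delta_2).
\]
The two summands correspond to the two parities of the theta characteristic $2q_1+q_2$. The class in parentheses is that of the theta-null divisor in genus four, and $12$ is the number of ramification points of its half-canonical pencil.

\end{document}
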